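\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\allowdisplaybreaks

\title[A second Fujita exponent]{A Second Fujita Exponent and Sharp Volume
Criteria for Nonlinear Diffusion on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

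\begin{document}

\begin{abstract}
We determine which upper bounds on the volume growth of a weighted graph force
every nonnegative global supersolution of $\partial_tu=\Delta u^m+u^q$ to
vanish, for all $q>1$ with $q\ne m$. For $q<m$, a bound $W(r)$ has this property
if and only if $W(r)=O(r^{2q/(m-q)})$, and the same threshold holds on complete
Riemannian manifolds. For $q>m$ the answer is an integral test. As a result,
volume growth of order at most $r^N$ forces nonexistence exactly when
$Nm/(N+2)\le q\le m+2/N$. The lower exponent has no Euclidean counterpart. The
integral test is proved for every doubly nonlinear diffusion $\Delta_pu^m$, on
graphs that need not be locally finite. It comes from a bound on the initial
mass which, for arbitrary summable symmetric kernels on groups, gives the
largest point mass admitting a solution up to a prescribed time, within
constants that depend only on the exponents.
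\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For $m\ge1$, every nontrivial nonnegative solution of
\begin{equation}\label{eq:pme}
        \partial_tu=\Delta u^m+u^q
\end{equation}
on $\mathbb R^N$ blows up in finite time if $1<q\le m+2/N$, while small data
give global solutions if $q>m+2/N$. This alternative was discovered by Fujita
\cite{Fujita} for $m=1$; see \cite{SGKM,Gal} for $m>1$ and for the critical
case. On a graph or a manifold, the basic question is how much of it follows
from the growth of the volume $M_o(r)$ of balls alone. For $m=1$, Gu, Hao, Huang
and Sun \cite{GHHS} proved that
\[
        \int^\infty\frac{r\dd r}{M_o(r)^{q-1}}=\infty
\]
excludes global supersolutions on locally finite weighted graphs. Qin and Sun
\cite{QS} then proved this test, and its analogue for the $p$-Laplacian, on
complete manifolds.

In this paper we answer the question for \eqref{eq:pme}. When $q>m$ there is
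again an integral test. When $q<m$, the Euclidean result suggests that every
polynomial volume bound should force blow-up. This is false. There is a finite
critical degree of growth, and the sharp condition is pointwise.

Let $V$ be a countably infinite set with a measure $\nu:V\to(0,\infty)$. Let
$\mu_{xy}=\mu_{yx}\ge0$ satisfy $\mu_{xx}=0$ and $\sum_y\mu_{xy}<\infty$, and
assume that the edges $\{\mu_{xy}>0\}$ connect $V$. We call $(V,\mu,\nu)$ a
weighted graph. Fix $p>1$, $m>0$, $q>1$, and put
\[
        \gamma:=m(p-1),\qquad \kappa:=q-\gamma,\qquad q':=\frac q{q-1}.
\]
Write $\ell_0(V)$ for the finitely supported functions, $\|\cdot\|_r$ for the
norm of $\ell^r(\nu)$, and
\begin{gather*}
\Delta_pf(x):=\frac1{\nu(x)}\sum_y\mu_{xy}|f(y)-f(x)|^{p-2}\bigl(f(y)-f(x)\bigr),
\qquad \Delta:=\Delta_2,\\
\Gamma f(x):=\frac1{\nu(x)}\sum_y\mu_{xy}|f(y)-f(x)|^p,
\qquad \cE_p(f):=\frac12\sum_x\Gamma f(x)\nu(x).
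\end{gather*}
For $f\ge0$, the value $\Delta_pf(x)$ is well defined in $(-\infty,\infty]$. A
\emph{supersolution} on a time interval is a finite function $u(t,x)\ge0$,
locally absolutely continuous in $t$, such that
\begin{equation}\label{eq:main}
        \partial_tu\ge\Delta_pu^m+u^q
\end{equation}
for every $x$ and almost every $t$. It is a \emph{solution} if equality holds,
and it is \emph{global} if the interval contains $(0,\infty)$. No condition at
spatial infinity is imposed.

A metric $d$ on $V$ is \emph{adapted} if
$\sum_y\mu_{xy}d(x,y)^p\le\nu(x)$ for all $x$, and \emph{proper} if its closed
balls $B(o,r)$ are finite. For $p=2$ this includes the metrics of \cite{GHHS}.
We put $M_o(r):=\nu(B(o,r))$. A nondecreasing function
$W:[1,\infty)\to(0,\infty)$ is called a \emph{Fujita bound} if every global
supersolution vanishes on every weighted graph that has a proper adapted metric
with $M_o(r)\le W(r)$ for some $o$ and all large $r$.

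Our main result is the following.

\begin{theorem}\label{thm:sub}
Let $p=2$ and $1<q<m$. Then $W$ is a Fujita bound if and only if
\begin{equation}\label{eq:sub}
        W(r)=O\bigl(r^{2q/(m-q)}\bigr)\qquad\text{as }r\to\infty.
\end{equation}
\end{theorem}

The exponent has a simple explanation. A vertex at height $\lambda$ produces
mass at a rate of order $\lambda^q$. Diffusion can carry this mass along a thin
channel of length $r\approx\lambda^{(m-q)/2}$, but a longer channel produces more
than it carries. If the channel ends in a reservoir of volume much larger than
$\lambda^q\approx r^{2q/(m-q)}$, the mass is diluted so strongly that the
reaction is halted for a long time. Theorem~\ref{thm:sub} says that no geometry
does better than a sequence of such reservoirs.

\begin{theorem}\label{thm:super}
Let $p>1$, $m>0$ and $q>\max\{1,\gamma\}$. Then $W$ is a Fujita bound if and
only if
\begin{equation}\label{eq:super}
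        \int_1^\infty\frac{r^{p-1}}{W(r)^{q-m(p-1)}}\dd r=\infty.
\end{equation}
\end{theorem}

For $p=2$ and $m=1$, the sufficiency of \eqref{eq:super} is the volume criterion
of \cite{GHHS}. In the remaining case $q=\gamma$, every polynomial is a Fujita
bound (Proposition~\ref{prop:border}). Combining the three cases gives the
following.

\begin{corollary}\label{cor:two}
Let $p=2$, $m>0$, $q>1$ and $N,C>0$. Then $Cr^N$ is a Fujita bound if and only if
\[
        \frac{Nm}{N+2}\le q\le m+\frac2N.
\]
\end{corollary}

Thus a second critical exponent appears as soon as $m>1+2/N$, and both critical
exponents belong to the nonexistence range.

The phenomenon is not special to graphs. On a Riemannian manifold $X$, the
\emph{minimal solution} of \eqref{eq:pme} with datum $0\le u_0\in C_c(X)$ is the
increasing limit of the solutions of the Dirichlet problems on smooth relatively
compact domains. We call it global if it is locally bounded on
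$[0,\infty)\times X$.

\begin{theorem}\label{thm:manifold}
Let $1<q<m$. On a complete connected noncompact Riemannian manifold with
$\Vol B(o,r)=O(r^{2q/(m-q)})$, no nonzero minimal solution of \eqref{eq:pme} is
global. If $W$ violates \eqref{eq:sub}, then in every dimension $n\ge2$ there is
a complete noncompact manifold with $\Vol B(o,r)\le W(r)$ for large $r$ on which
every minimal solution is global.
\end{theorem}

Theorem~\ref{thm:super} follows from two quantitative statements that involve
no metric. For a finite nonempty set $K\subset V$ and $\xi>0$, define
\begin{align*}
\Theta_K(\xi)&:=\sup\bigl\{\|\Gamma\phi\|_\infty^{-1}:\ \phi\in\ell_0(V),\
 \1_K\le\phi\le1,\ \nu(\supp\phi)\le\xi\bigr\},\\
\Lambda(\xi)&:=\inf\bigl\{\cE_p(f):\ f\in\ell_0(V),\ \|f\|_p=1,\
 \nu(\supp f)\le\xi\bigr\},
\end{align*}
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The second function is the
usual Faber--Krahn profile. In the next three statements, $q>\max\{1,\gamma\}$,
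$0<T\le\infty$, and the constants $c,C>0$ depend only on $p,m,q$.

\begin{theorem}\label{thm:mass}
Every supersolution on $[0,T)$ satisfies, for every finite nonempty $K$,
\[
\Bigl(\sum_{x\in K}u(0,x)\nu(x)\Bigr)^{\kappa}
\int_0^\infty\min\bigl\{\Theta_K(\xi),T^{\kappa/(q-1)}\bigr\}
\frac{\dd\xi}{\xi^{1+\kappa}}\le C.
\]
In particular, $u(0,\cdot)=0$ on $K$ if the integral diverges.
\end{theorem}

\begin{proposition}\label{prop:exist}
Put
\[
\cI(T):=\int_0^\infty\min\bigl\{\Lambda(\xi)^{-1},T^{\kappa/(q-1)}\bigr\}
\frac{\dd\xi}{\xi^{1+\kappa}}.
\]
If $u_0\ge0$ and $\|u_0\|_1^\kappa\,\cI(T)\le c$, then there is a solution on
$[0,T)$ with initial value $u_0$.
\end{proposition}

On groups these two estimates match.

\begin{theorem}\label{thm:group}
Let $V$ be a group with identity $o$, let $\nu\equiv1$, and let
$\mu_{xy}=J(x^{-1}y)$. Let $a(T)$ be the supremum of all $a\ge0$ for which there
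is a solution on $[0,T)$ with initial value $a\1_{\{o\}}$. Then
\[
        c\,\cI(T)^{-1/\kappa}\le a(T)\le C\,\cI(T)^{-1/\kappa}.
\]
A nonzero global supersolution exists if and only if
$\int_1^\infty\Lambda(\xi)^{-1}\xi^{-1-\kappa}\dd\xi<\infty$.
\end{theorem}

No moment or regularity condition on $J$ is needed. Section~\ref{sec:groups}
deduces the Fujita exponent and the sharp lifespans for fractional
$p$-Laplacians on lattices.

\begin{remark}
For $p\ne2$ and $1<q<\gamma$ we prove only one half of Theorem~\ref{thm:sub}:
a Fujita bound must be $O(r^{pq/(\gamma-q)})$. Our proof of sufficiency uses the
linearity of $\Delta$, and we do not know whether sufficiency holds for $p\ne2$.
\end{remark}

Nonexistence for nonlinear diffusion under polynomial or
polynomial--logarithmic volume bounds was studied on manifolds in
\cite{Zhang,MMP,CGM}, and on graphs, under a bound on the Laplacian of the
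distance, in \cite{vC}. To our knowledge, all previous volume criteria concern
the range $q>\max\{1,\gamma\}$. For $1<q<m$, global solutions were found on
negatively curved manifolds in \cite{GMuP}, and under Sobolev and Poincar\'e
inequalities in \cite{GMeP}. Those spaces grow at least exponentially.

The closest predecessor of Theorems~\ref{thm:super} and~\ref{thm:mass} is
\cite{QS}, where the sufficiency of \eqref{eq:super} is proved on manifolds for
$m=1$. Three ingredients of our proof of Theorem~\ref{thm:mass} appear there:
testing with a fixed negative power, which goes back to \cite{MP}, a recursion
for the accumulated mass, and a selection of record scales. Here the increments
of mass are separated by the height of $u$ rather than by annuli, which allows
long jumps and arbitrary cutoffs. For existence under Sobolev inequalities see
\cite{MOP}, and for Faber--Krahn methods for nonlinear diffusion on graphs see
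\cite{AT,SZ}.

The proof of nonexistence in Theorem~\ref{thm:sub} has three steps. We first
pass to a solution that increases in time and average it over short intervals.
This gives a chain of sublinear elliptic inequalities with constant sinks. Next,
a Doob transform localizes these inequalities to the set where the solution is
not yet much larger than at $o$, and we bound the time in which $u(t,o)$
doubles by a negative power of a resolvent capacity. Finally, at each dyadic
height either this capacity grows by a fixed factor or the doubling time is
geometrically small. So the doubling times are summable, even at the endpoint of
\eqref{eq:sub}.

Section~2 contains the comparison principle and the testing lemmas. Section~3
proves the flux and capacity estimates. The nonexistence statements are proved in
Section~4, and the existence statements and Theorem~\ref{thm:group} in Section~5.

\section{Supersolutions, testing, and elliptic reduction}

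We abbreviate $\sum f\nu:=\sum_xf(x)\nu(x)$ and $\iint f:=\int\sum f\nu\dd t$.
Given a proper adapted metric, we use the cutoffs
\begin{equation}\label{eq:cutoff}
\phi_R:=\min\bigl\{1,(2-d(o,\cdot)/R)_+\bigr\},\qquad
\1_{B(o,R)}\le\phi_R\le\1_{B(o,2R)},\qquad \Gamma\phi_R\le R^{-p}.
\end{equation}

\subsection{Comparison and minimal solutions}

This subsection is standard; compare \cite[Proposition~2.1]{GHHS} and \cite{SZ}.

\begin{lemma}\label{lem:comp}
Let $D\subset V$ be finite, and let $u,\bar u\ge0$ be locally absolutely
continuous in $t\in[0,T)$. Suppose that on $D$ the function $\bar u$ satisfies
\eqref{eq:main} and $u$ satisfies the reverse inequality. If $u=0$ off $D$ and
$u(0)\le\bar u(0)$, then $u\le\bar u$.
\end{lemma}

\begin{proof}
Let $E=\{x:u(t,x)>\bar u(t,x)\}\subset D$. In
$\sum_E(\Delta_pu^m-\Delta_p\bar u^m)\nu$, the edges inside $E$ cancel and the
edges leaving $E$ give nonpositive terms. Hence, on compact time intervals,
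\[
\frac{\mathrm d}{\mathrm dt}\sum(u-\bar u)_+\nu
\le\sum_E(u^q-\bar u^q)\nu\le C\sum(u-\bar u)_+\nu .
\]
Gronwall's lemma finishes the proof.
\end{proof}

Given $u_0\ge0$ and a finite set $D$, let $u_D$ solve the equation on $D$, with
$u_D(0)=u_0$ on $D$ and $u_D=0$ off $D$. A maximal solution exists by Peano's
theorem, applied to the vector field $\Delta_pu_+^m+u_+^q$. It is nonnegative,
since this field is nonnegative wherever $u\le0$. By Lemma~\ref{lem:comp}, $u_D$
is unique and increases with $D$.

\begin{lemma}\label{lem:minimal}
Suppose that for every $x$ and $T'<T$ the values $u_D(t,x)$, $t\le T'$, are
bounded independently of $D$ as long as they are defined. Then $u:=\sup_Du_D$ is
a solution on $[0,T)$ with $u(0)=u_0$. The hypothesis holds if some
supersolution $\bar u$ on $[0,T)$ satisfies $\bar u(0)\ge u_0$.
\end{lemma}

\begin{proof}
The bounds show that each $u_D$ exists on $[0,T)$. For $x\in D$,
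\[
u_D(t,x)=u_0(x)+\int_0^t(\Delta_pu_D^m+u_D^q)(r,x)\dd r .
\]
Therefore $\int_0^t\sum_y\mu_{xy}u_D(r,y)^\gamma\dd r$ is bounded independently
of $D$. By monotone convergence the same integral is finite for $u$, and we may
pass to the limit along an exhaustion by dominated convergence. The last
assertion follows from Lemma~\ref{lem:comp}.
\end{proof}

\subsection{Finite-cylinder testing}

The following inequality replaces the chain rule.

\begin{lemma}\label{lem:two}
Let $H:[0,\infty)\to[1,2]$ be strictly decreasing, let $s\ge p$, $Y_1>Y_2\ge0$
and $\phi_1,\phi_2\ge0$. With $H_i:=H(Y_i)$,
\[
(Y_1-Y_2)^{p-1}(\phi_1^sH_1-\phi_2^sH_2)
\le(2s)^p\phi_1^{s-p}(\phi_1-\phi_2)_+^p
\Bigl(\frac{Y_1-Y_2}{H_2-H_1}\Bigr)^{p-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $P:=\phi_1^sH_1-\phi_2^sH_2>0$, so that $\phi_1>\phi_2$. Put
$Q:=\phi_1^s(H_2-H_1)>0$. Then
$P+Q=(\phi_1^s-\phi_2^s)H_2\le2s\phi_1^{s-1}(\phi_1-\phi_2)$, and the claim
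follows from $PQ^{p-1}\le(P+Q)^p$.
\end{proof}

When $q>\max\{1,\gamma\}$, we fix $b:=(q+\max\{1,\gamma\})/2$ and
$s:=pq/(q-b)$, so that $s-p=sb/q$.

\begin{lemma}\label{lem:test}
Let $q>\max\{1,\gamma\}$ and let $u$ be a supersolution on $[0,T)$. Let
$\phi\in\ell_0(V)$ satisfy $0\le\phi\le1$, $\Gamma\phi\le1/\Theta$ and
$\nu(\supp\phi)\le\xi$. Let $\lambda>0$, $0<\tau<T$ and
$\tau\le\Theta\lambda^{1-\gamma}$. Put $\zeta:=(1-t/\tau)_+\phi$ and
$U:=\zeta^{s/q}u$. Then, with $C_1=C_1(p,m,q)$,
\begin{equation}\label{eq:test}
\sum\phi^su(0)\nu+\iint U^q
\le C_1\lambda\xi+\frac{C_1}{\tau\lambda^{q-1}}\iint_{\{U>\lambda\}}\lambda^{q-b}U^b.
\end{equation}
\end{lemma}

\begin{proof}
The function $H(y):=1+(1+y/\lambda^m)^{1-b/\gamma}$ is convex and decreasing, so
$(Y_1-Y_2)/(H_2-H_1)\le1/|H'(Y_1)|$. Moreover,
$|H'(u^m)|^{1-p}\le C\lambda^\gamma(1+u/\lambda)^b$. For almost every $t$ the
series in \eqref{eq:main} converge absolutely. Summing by parts and applying
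Lemma~\ref{lem:two} to each edge, with $Y=u^m$, we get
\[
-\sum\zeta^sH(u^m)\,\Delta_pu^m\,\nu
\le\frac{C\lambda^\gamma}{\Theta}\sum\zeta^{s-p}(1+u/\lambda)^b\nu
\le\frac{C\lambda}{\tau}\sum\zeta^{s-p}(1+u/\lambda)^b\nu .
\]
Let $\Phi(u):=\int_0^uH(r^m)\dd r$, so that $u\le\Phi(u)\le2u$. Multiply
\eqref{eq:main} by $\zeta^sH(u^m)\nu$, sum, and integrate over $(0,\tau)$. Since
$|\partial_t\zeta^s|\Phi(u)\le2s\tau^{-1}\lambda\zeta^{s-p}(1+u/\lambda)^b$,
the left side of \eqref{eq:test} is at most
\[
\frac{C\lambda}\tau\iint\zeta^{s-p}(1+u/\lambda)^b
\le\frac{C\lambda}\tau\iint_{\{\zeta>0\}}(1+U/\lambda)^b .
\]
Now split the last integral according to whether $U\le\lambda$ or $U>\lambda$.
\end{proof}

\subsection{Averaging in time}

For $I=[t,t+\delta]$, define a probability density $\eta$ on $I$ and an average
$v_I$ by
\[
\eta(r):=\frac{q'+1}{\delta}\Bigl(1-\frac{r-t}\delta\Bigr)^{q'},
\qquad v_I:=\int_I\eta(r)u(r)^m\dd r .
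\]

\begin{lemma}\label{lem:average}
Let $p=2$ and let $u$ be a supersolution on $[0,\infty)$ that is nondecreasing
in time. Then, with $C_0=C_0(q)$,
\begin{equation}\label{eq:average}
u(t)^m\le v_I\le u(t+\delta)^m,\qquad
-\Delta v_I\ge\tfrac12u(t)^q-C_0\delta^{-q'}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear. Tonelli's theorem and integration by parts give
\begin{equation}\label{eq:average2}
-\Delta v_I\ge\eta(t)u(t)+\int_I\bigl(\eta u^q-|\eta'|u\bigr)\dd r .
\end{equation}
By Young's inequality,
$|\eta'|u\le\frac12\eta u^q+C|\eta'|^{q'}\eta^{1-q'}$, and the last term is a
constant multiple of $\delta^{-1-q'}$.
\end{proof}

\section{Flux and resolvent-capacity estimates}

Throughout this section $p=2$, $1<q<m$, the graph carries a proper adapted
metric, and
\[
        \theta:=\frac qm\in(0,1),\qquad N:=\frac{2q}{m-q}.
\]

\subsection{A flux estimate on sublevel sets}

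The solution may be enormous on parts of a ball that have little influence on
$o$. The next estimate discards those parts at no cost.

\begin{lemma}\label{lem:flux}
Let $0\le v\le z$ and $f,g\ge0$ be functions on $V$, and let $\eps\ge0$. Suppose
that $-\Delta v\ge f-g$ and $-\Delta z\ge-\eps$. For $R,\ell>0$ put
$S(R,\ell):=B(o,R)\cap\{z\le\ell\}$. Then, with $C=C(\theta)$,
\[
\sum_{S(R,\ell)}f\nu\le C\sum_{S(2R,2\ell)}
\Bigl(g+\eps+\frac{\ell^{1-\theta}}{R^2}\,v^\theta\Bigr)\nu .
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $\ell=1/2$. Put
\[
h:=(1-z)_+,\qquad \Omega:=\{h>0\},\qquad Y:=v/h\quad\text{on }\Omega .
\]
On $\Omega$ we have $h,v\le1$ and $\Delta h\ge-\Delta z\ge-\eps$. Hence, for
$x\in\Omega$,
\begin{align*}
(hf-g-\eps)(x)\,\nu(x)&\le(-h\Delta v+v\Delta h)(x)\,\nu(x)\\
&=\sum_y\mu_{xy}(v_xh_y-v_yh_x)
\le\sum_{y\in\Omega}\mu_{xy}h_xh_y(Y_x-Y_y).
\end{align*}
Let $\alpha:=1-\theta$, $H(Y):=1+(1+Y^\alpha)^{-1}$, $\phi:=\phi_R$ and
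$\psi:=\phi^2H(Y)$. Multiply by $\psi_x$ and sum over $\Omega$. The resulting
double sum converges absolutely, and symmetrization gives
\begin{equation}\label{eq:flux1}
\sum_\Omega\psi\,(hf-g-\eps)\nu\le
\sum_{\substack{x,y\in\Omega\\Y_x>Y_y}}\mu_{xy}h_xh_y(Y_x-Y_y)(\psi_x-\psi_y).
\end{equation}
If $Y_x>Y_y$, then $Y_x-Y_y\le\alpha^{-1}Y_x^\theta(Y_x^\alpha-Y_y^\alpha)$ by
concavity. Consequently
\begin{equation}\label{eq:flux2}
\begin{split}
h_xh_y\frac{Y_x-Y_y}{H(Y_y)-H(Y_x)}
&\le\frac1\alpha\,h_xY_x^\theta(1+Y_x^\alpha)\,h_y(1+Y_y^\alpha)\\
&=\frac1\alpha\,(v_x^\theta h_x^\alpha+v_x)(h_y+h_y^\theta v_y^\alpha)
\le\frac4\alpha\,v_x^\theta .
\end{split}
\end{equation}
By Lemma~\ref{lem:two} with $s=p=2$ and by \eqref{eq:cutoff}, the right side of
\eqref{eq:flux1} is at most
\[
C\sum_{x,y\in\Omega}\mu_{xy}(\phi_x-\phi_y)_+^2v_x^\theta
\le CR^{-2}\sum_{S(2R,1)}v^\theta\nu .
\]
Finally, $\psi h\ge1/2$ on $S(R,1/2)$, and $\psi\le2\cdot\1_{S(2R,1)}$ on
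$\Omega$.
\end{proof}

\subsection{Equilibrium potentials}

Let $K:=\{o\}$. We keep the letter $K$ because it will be a small ball in the
manifold case. For $\Theta>0$ put
\[
\cC(\Theta):=\inf\bigl\{\Theta\,\cE_2(f)+\|f\|_2^2:\ f\in\ell_0(V),\ f=1
\text{ on }K\bigr\}.
\]
This is $\Theta$ times the $(1/\Theta)$-capacity of $K$ used in \cite{GHHS}. It
is nondecreasing in $\Theta$ and at least $\nu(K)$.

\begin{lemma}\label{lem:equil}
There is a function $e=e_\Theta$ with $\1_K\le e\le1$ and the following
properties.
\begin{enumerate}
\item[(a)] $-\Theta\Delta e+e=\cC(\Theta)\pi$, where $\pi\nu$ is a probability
measure on $K$.
\item[(b)] If $w\ge0$ and $-\Delta w+w/\Theta\ge f\ge0$, then
\[
w\ge e\min_Kw,\qquad \sum fe\,\nu\le\frac{\cC(\Theta)}\Theta\max_Kw .
\]
In particular, taking $w=1$, we have $\|e\|_1\le\cC(\Theta)$.
\item[(c)] $\cC(\varrho\Theta)\le\varrho\,\cC(\Theta)+(1-\varrho)\|e\|_2^2$ for
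$0<\varrho<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite set $D\supset K$, let $e_D$ be the minimizer among functions
supported in $D$, and let $\cC_D$ be the minimum. Then
$-\Theta\Delta e_D+e_D$ vanishes on $D\setminus K$, is nonpositive off $D$, and
is nonnegative with total mass $\cC_D$ on $K$. The maximum principle and Green's
formula give (b) for $e_D$ and $\cC_D$. Using $e_D$ as a competitor gives
$\cC(\varrho\Theta)\le\varrho\,\cC_D+(1-\varrho)\|e_D\|_2^2$. Along an
exhaustion, $\cC_D\downarrow\cC(\Theta)$ and $e_D$ increases to a limit $e$. All
assertions pass to the limit.
\end{proof}

\subsection{The time spent at one height}

Let $u$ be a supersolution on $[0,\infty)$ that is nondecreasing in time. Given
$t_0\ge0$ and $\delta>0$, put $t_k:=t_0+(1-2^{-k})\delta$ and, for $k\ge1$,
\[
v_k:=v_{[t_{k-1},t_k]},\qquad z:=v_{[t_0+\delta,\,t_0+2\delta]},\qquad
\eps:=C_0\delta^{-q'},\qquad \eps_k:=2^{kq'}\eps .
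\]
By Lemma~\ref{lem:average}, $v_1\le v_2\le\dots\le z$ and
\begin{equation}\label{eq:chain}
-\Delta z\ge-\eps,\qquad -\Delta v_1\ge-\eps_1,\qquad
-\Delta v_{k+1}\ge\tfrac12v_k^\theta-\eps_{k+1}.
\end{equation}

\begin{proposition}\label{prop:scale}
Assume that $M_o(r)\le Ar^N$ for $r\ge1$. Let $\lambda\ge\lambda_0>0$ and
$L\ge1$, and suppose that
\begin{equation}\label{eq:height}
        \lambda^m\le v_1\le z\le L\lambda^m\qquad\text{on }K.
\end{equation}
Put $\Theta:=8L\lambda^{m-q}$. Then, with $C=C(m,q,A,L,\lambda_0)$:
\begin{enumerate}
\item[(i)] $\delta\le C\,\cC(\Theta)^{-1/q'}$;
\item[(ii)] if $\|e_\Theta\|_2^2\ge\cC(\Theta)/2$, then $\delta\le C\lambda^{1-q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $R:=(\lambda/\lambda_0)^{(m-q)/2}\ge1$, $\ell:=L\lambda^m$ and
$S_k:=S(2^kR,2^k\ell)$. Then $K\subset S_0$ and
\begin{equation}\label{eq:scales}
\nu(S_k)\le C2^{kN}\lambda^q,\qquad
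\frac{(2^k\ell)^{1-\theta}}{(2^kR)^2}\le C2^{-k}.
\end{equation}
For $k\ge1$ put $F_k:=\sum_{S_k}v_k^\theta\nu$. Lemma~\ref{lem:flux}, applied to
$v=v_{k+1}$ with the help of \eqref{eq:chain}, gives
\[
        F_k\le C2^{k(q'+N)}\eps\lambda^q+C2^{-k}F_{k+1}.
\]
We iterate this inequality. After $k$ steps the coefficient of $F_{k+1}$ is
$C^k2^{-k(k+1)/2}$, while $F_k\le(2^k\ell)^\theta\nu(S_k)$ grows at most
geometrically. So the remainder tends to zero, and
\begin{equation}\label{eq:F1}
F_1\le\eps\lambda^q\sum_{k\ge1}C^k2^{-k(k-1)/2}2^{k(q'+N)}\le C\eps\lambda^q .
\end{equation}

Now let $e:=e_\Theta$ and $w:=\min\{v_1,\frac12\lambda^me\}$. At each vertex,
$-\Delta w$ is at least $-\Delta$ of a function that attains the minimum there.
On $K$ the minimum is attained only by the second function. Thus
\begin{equation}\label{eq:w}
-\Delta w\ge\frac{\lambda^m\cC(\Theta)}{2\Theta}\,\pi-\eps_1-\frac w\Theta .
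\end{equation}
Since $w\le\lambda^m$, we have $w/\Theta\le w^\theta\le v_1^\theta$.
Lemma~\ref{lem:flux} for $v=w$, together with \eqref{eq:scales} and
\eqref{eq:F1}, yields
\[
\frac{\lambda^q\,\cC(\Theta)}{16L}=\frac{\lambda^m\cC(\Theta)}{2\Theta}
\le C\eps\,\nu(S_1)+CF_1\le C\eps\lambda^q .
\]
Hence $\cC(\Theta)\le C\delta^{-q'}$, which is (i).

(ii) Lemma~\ref{lem:equil}(b), applied to $v_1+\eps_1\Theta$, gives
$v_1\ge\lambda^me-\eps_1\Theta$. Therefore
\[
v_1^\theta\ge\lambda^{q-m}\min\{v_1,\lambda^m\}\ge\lambda^qe-8L\eps_1 .
\]
Apply Lemma~\ref{lem:equil}(b) again, to $v_2+\eps_2\Theta$ with
$f=v_1^\theta/2$. Using $\|e\|_2^2\ge\cC(\Theta)/2$ and
$\|e\|_1\le\cC(\Theta)$, we get
\[
\cC(\Theta)\Bigl(\frac{\lambda^q}4-4L\eps_1\Bigr)
\le\frac12\sum v_1^\theta e\,\nu
\le\frac{\cC(\Theta)}\Theta(L\lambda^m+\eps_2\Theta)
=\cC(\Theta)\Bigl(\frac{\lambda^q}8+\eps_2\Bigr).
\]
Thus $\lambda^q\le C\delta^{-q'}$, which is (ii).
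\end{proof}

\section{Proofs of the nonexistence results}

\subsection{Proof of the pointwise volume criterion}\label{sec:sub}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:sub}]
Suppose that $M_o(r)=O(r^N)$ with $N=2q/(m-q)$, and that $\bar u$ is a nonzero
global supersolution. The volume bound holds at every base point, so after a time
shift we may assume that $\bar u$ is a supersolution on $[0,\infty)$ with
$\bar u(0,o)>0$. Since $q<m$, we can choose $0<\lambda_0\le\bar u(0,o)$ with
\[
        \lambda_0^m\sum_y\mu_{oy}\le\lambda_0^q\,\nu(o).
\]
Then $u_0:=\lambda_0\1_{\{o\}}$ is a stationary subsolution. For $h>0$,
Lemma~\ref{lem:comp} gives first $u_D(h)\ge u_D(0)$ and then
$u_D(t+h)\ge u_D(t)$. By Lemma~\ref{lem:minimal}, there is a solution $u$ on
$[0,\infty)$ that is nondecreasing in time and has $u(0,o)=\lambda_0$.

For $j\ge0$ put $\lambda_j:=2^j\lambda_0$ and
\[
        E_j:=\{t\ge0:\lambda_j\le u(t,o)\le2\lambda_j\}.
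\]
These intervals cover $[0,\infty)$. If $[t_0,t_0+2\delta]\subset E_j$, then
\eqref{eq:height} holds with $\lambda=\lambda_j$ and $L=2^m$. Let
$\Theta_j:=8L\lambda_j^{m-q}$ and $\cC_j:=\cC(\Theta_j)$, and call $j$
\emph{fast} if $\|e_{\Theta_j}\|_2^2\ge\cC_j/2$. By Proposition~\ref{prop:scale},
\begin{equation}\label{eq:lengths}
|E_j|\le C\,\cC_j^{-1/q'}\ \text{ for all }j,\qquad
|E_j|\le C\lambda_j^{1-q}\ \text{ for fast }j.
\end{equation}
If $j\ge1$ is not fast, Lemma~\ref{lem:equil}(c) with $\varrho=2^{q-m}$ gives
\[
        \cC_{j-1}\le\frac{1+\varrho}2\,\cC_j .
\]
The sequence $\cC_j$ is positive and nondecreasing, so it grows at least
geometrically along the indices that are not fast. Hence \eqref{eq:lengths}
gives $\sum_j|E_j|<\infty$, a contradiction.
\end{proof}

\subsection{The case of manifolds}\label{sec:manifold}

We use two standard facts about \eqref{eq:pme} with $1<q<m$ on a smooth
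relatively compact domain $D$. First, for $0\le u_0\in C_c(D)$ the Dirichlet
problem has a unique weak solution $u_D\in C([0,\infty);L^1(D))$ that is bounded
on bounded time intervals. Second, bounded weak subsolutions and supersolutions
are ordered if they are ordered on the parabolic boundary. See \cite{ACP,SGKM,Vaz},
and \cite{GMuP} for the Riemannian setting.

\begin{proof}[Proof of nonexistence in Theorem~\ref{thm:manifold}]
Let $\nu$ be the Riemannian measure, and read sums as integrals. Suppose that a
nonzero minimal solution is global. Choose a small ball $B$, with center $o$, on
which $u_0$ has a positive lower bound. Let $\varphi>0$ be its first Dirichlet
eigenfunction, extended by zero. For small $\sigma>0$, the function
$(\sigma\varphi)^{1/m}$ is a stationary subsolution below $u_0$. By comparison,
the minimal solution $u$ with this datum is global and nondecreasing in time.
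Fix a smooth closed ball $K\subset B\cap B(o,1)$. Then $u\ge c_0>0$ on $K$. We
verify the inputs of Proposition~\ref{prop:scale}.

\emph{Time averages.} Passing to the limit in the weak formulation for $u_D$
shows that \eqref{eq:average2} holds with equality in the sense of distributions.
Thus $\Delta v_I$ is locally bounded, $v_I\in C^1\cap W^{2,2}_{\rm loc}$, and
\eqref{eq:average} and \eqref{eq:chain} hold.

\emph{Equilibrium potentials.} The proof of Lemma~\ref{lem:equil} applies with
smooth domains $D$, and with $w\in C^1$ in (b). The function $e$ is smooth up to
$\partial K$ from outside, so it is locally Lipschitz. Now $\pi\nu$ stands for a
probability measure on $K$ that has a part on $\partial K$. Inequality
\eqref{eq:w} holds near $K$ because $w=\frac12\lambda^me$ there, and it holds off
$K$ by Kato's inequality.

\emph{The flux estimate.} We need Lemma~\ref{lem:flux} for locally Lipschitz
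$v,z$, locally bounded $g$, and a nonnegative measure $f\nu$. In the notation of
its proof, the field $Z:=h\nabla v-v\nabla h=h^2\nabla Y$ satisfies
$-\operatorname{div}Z\ge hf-g-\eps$ on $\Omega$. Test with
$\phi^2H(Y+\sigma)\chi_n(h)$, where $\sigma>0$ and
$\chi_n(h):=\min\{1,(nh-1)_+\}$. Since $Z\cdot\nabla h\le h|\nabla v||\nabla h|$,
the term containing $\chi_n'$ is at most
$4\int_{\{0<h<2/n\}}\phi^2|\nabla v||\nabla h|\dd\nu$, which tends to zero as
$n\to\infty$. For the other term,
\[
Z\cdot\nabla\bigl(\phi^2H(Y+\sigma)\bigr)
\le h^2\bigl(4\phi|\nabla\phi||\nabla Y|-\phi^2|H'(Y+\sigma)||\nabla Y|^2\bigr)
\le\frac{4h^2|\nabla\phi|^2}{|H'(Y+\sigma)|}.
\]
As in \eqref{eq:flux2}, $h^2/|H'(Y+\sigma)|\le C(v+\sigma)^\theta$ for
$\sigma\le1$. Letting $n\to\infty$ and then $\sigma\to0$ proves the lemma.
Hence Proposition~\ref{prop:scale} holds, with the same proof.

\emph{The height condition.} Monotonicity gives
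$\int_I|\eta'|u\dd r\ge\eta(t)u(t)$. So equality in \eqref{eq:average2} and
Jensen's inequality give $-\Delta v_I\le v_I^\theta\le1+v_I$. Therefore
$y:=1+v_I+C_0|I|^{-q'}$ satisfies $|\Delta y|\le y$, and the local Harnack
inequality gives $\max_Ky\le C\min_Ky$ with $C$ independent of $I$.

Let $E_j$ be the set of times at which the mean of $u(t)^m$ over $K$ lies in
$[(2^jc_0)^m,(2^{j+1}c_0)^m]$. These intervals cover $[0,\infty)$. If
$[t_0,t_0+2\delta]\subset E_j$, the Harnack inequality and the bound
$v_1\ge c_0^m$ on $K$ give
\[
2^{jm}\le C\bigl(\min_Kv_1+\eps\bigr),\qquad \max_Kz\le C(2^{jm}+\eps).
\]
So either $\eps\ge c2^{jm}$, or \eqref{eq:height} holds with
$\lambda=2^j\lambda_0$ and constants $\lambda_0,L$ independent of $j$. Thus
\eqref{eq:lengths} holds with the summable term $C2^{-jm/q'}$ added on the right,
and we reach the same contradiction as in Section~\ref{sec:sub}.
\end{proof}

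\subsection{Proof of the mass estimate and of the integral criterion}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
By monotone convergence we may assume that $T<\infty$. We may also assume that
$A:=\sum_Ku(0)\nu>0$. For $k\in\mathbb Z$ put
\[
\vartheta(k):=\min\bigl\{\Theta_K(2^k),T^{\kappa/(q-1)}\bigr\},\qquad
w(k):=2^{-k\kappa}\vartheta(k).
\]
Since $\Theta_K$ is nondecreasing, it suffices to show that
$\sum_kw(k)\le CA^{-\kappa}$.

\emph{Step 1: choice of scales.} Let $\beta:=\frac12\min\{\kappa,q-1\}$. Call $k$
a record if $w(k)>0$ and $2^{\beta j}w(j)\le2^{\beta k}w(k)$ for all $j<k$. The
sequence $2^{\beta k}w(k)$ vanishes for $2^k<\nu(K)$ and tends to zero as
$k\to\infty$, so there are finitely many records. If $w(j)>0$ and $k$ is the last
record with $k\le j$, then $w(j)\le2^{-\beta(j-k)}w(k)$. Hence the records carry
a fixed proportion of $\sum_kw(k)$.

Fix an integer $n_0\ge\max\{2,(\gamma+1)/\beta\}$. By keeping the records in a
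suitable residue class modulo $n_0$, we obtain $k_1<k_2<\cdots$ with
$\sum_kw(k)\le C\sum_iw(k_i)$. Put $\xi_i:=2^{k_i}$,
$\Theta_i:=\vartheta(k_i)/4$ and $Q_i:=\xi_{i+1}/\xi_i\ge2^{n_0}$. Then
\begin{equation}\label{eq:records}
        \Theta_{i+1}\ge Q_i^{\kappa-\beta}\Theta_i\ge2\Theta_i .
\end{equation}
Choose $\tilde\phi_i\in\ell_0(V)$ with $\1_K\le\tilde\phi_i\le1$,
$\nu(\supp\tilde\phi_i)\le\xi_i$ and $\Gamma\tilde\phi_i\le1/(2\Theta_i)$. The
functions $\phi_i:=\min_{j\ge i}\tilde\phi_j$ increase with $i$, and
$\Gamma\phi_i\le\sum_{j\ge i}\Gamma\tilde\phi_j\le1/\Theta_i$.

Let $c_1:=(1-2^{b-q})/(4C_1)$. Starting from $A_1:=A$, define
\[
\lambda_i:=\frac{A_i}{2C_1\xi_i},\quad
\omega_i:=\min\{\Theta_i\lambda_i^\kappa,4C_1\},\quad
\tau_i:=\omega_i\lambda_i^{1-q},\quad
A_{i+1}:=(1+c_1\omega_i)A_i .
\]
Then $A_i\le A_{i+1}\le2A_i$, so $\lambda_{i+1}\le\lambda_i/2$. By
\eqref{eq:records},
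\[
\frac{\Theta_{i+1}\lambda_{i+1}^{1-\gamma}}{\Theta_i\lambda_i^{1-\gamma}}
\ge2^{-\gamma}Q_i^{q-1-\beta}\ge1 .
\]
Hence $\tau_i=\min\{\Theta_i\lambda_i^{1-\gamma},4C_1\lambda_i^{1-q}\}$ is
nondecreasing.

\emph{Step 2: growth of the mass.} The indices with $T\lambda_i^{q-1}>4C_1$ form
an initial segment $1\le i\le n$, possibly empty. For these indices $\tau_i<T$.
Let $U_i$ be the function of Lemma~\ref{lem:test} for $\phi_i$ and $\tau_i$. It
increases with $i$. Put $X_0:=A$ and
\[
X_i:=A+\iint U_i^q,\qquad
P_i:=\iint_{\{U_i>\lambda_i\}}\lambda_i^{q-b}U_i^b\le X_i<\infty .
\]
We claim that for $1\le i\le n$
\begin{equation}\label{eq:induction}
\omega_i=\Theta_i\lambda_i^\kappa,\qquad P_i\ge\frac{\omega_iA_i}{2C_1},\qquad
X_i\ge A_{i+1}.
\end{equation}
Assume this for all smaller indices. Then $X_i\ge X_{i-1}\ge A_i$, and
Lemma~\ref{lem:test} gives $X_i\le A_i/2+C_1P_i/\omega_i$. Thus
$P_i\ge\omega_iX_i/(2C_1)$. This proves the second assertion. Since $P_i\le X_i$,
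it also gives $\omega_i\le2C_1$, which proves the first. As the $\lambda_j$
decrease geometrically,
\[
\sum_{j\le i}P_j\le\iint U_i^b\sum_{j:\,\lambda_j<U_i}\lambda_j^{q-b}
\le\frac1{1-2^{b-q}}\iint U_i^q .
\]
Therefore $X_i\ge A+c_1\sum_{j\le i}\omega_jA_j=A_{i+1}$, and
\eqref{eq:induction} is proved.

\emph{Step 3: summation.} For $i\le n$, the bound $c_1\omega_i\le1$ and
\eqref{eq:induction} give
\[
A_i^{-\kappa}-A_{i+1}^{-\kappa}\ge c\,\omega_iA_i^{-\kappa}\ge c'w(k_i).
\]
Hence $\sum_{i\le n}w(k_i)\le CA^{-\kappa}$. For $i>n$ we have
\[
A^\kappa w(k_i)\le C\Theta_i\lambda_i^\kappa
\le C(T\lambda_i^{q-1})^{\kappa/(q-1)}.
\]
The sum of these terms is bounded by a constant, because
$T\lambda_i^{q-1}\le4C_1$ and $\lambda_{i+1}\le\lambda_i/2$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:super}]
Take $K=B(o,r)$. By \eqref{eq:cutoff}, $\Theta_K(\xi)\ge R^p$ whenever $R\ge r$
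and $M_o(2R)\le\xi$. Tonelli's theorem gives
\[
\int_r^\infty\frac{R^{p-1}\dd R}{M_o(2R)^\kappa}
=\kappa\int_0^\infty\int_{\{R\ge r:\,M_o(2R)\le\xi\}}R^{p-1}\dd R\,
\frac{\dd\xi}{\xi^{1+\kappa}}
\le\frac\kappa p\int_0^\infty\Theta_K(\xi)\frac{\dd\xi}{\xi^{1+\kappa}} .
\]
The left side is infinite under \eqref{eq:super}. Theorem~\ref{thm:mass} with
$T=\infty$, applied to $u(t+\cdot)$, shows that $u(t)=0$ on $B(o,r)$ for all
$t,r>0$.
\end{proof}

\subsection{The homogeneous case}

The following spectral criterion is a standard use of Picone's inequality
\cite{Amg}. It is included to complete Corollary~\ref{cor:two}.

\begin{proposition}\label{prop:border}
Let $q=\gamma>1$. A nonzero global supersolution exists if and only if
$\inf_\xi\Lambda(\xi)\ge1$. In particular, $Cr^N$ is a Fujita bound for all
$C,N>0$.
\end{proposition}

\begin{proof}
If $\inf\Lambda\ge1$ and $u_0\in\ell_0(V)$, then
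\[
\frac1{m+1}\frac{\mathrm d}{\mathrm dt}\sum u_D^{m+1}\nu
=\|u_D^m\|_p^p-\cE_p(u_D^m)\le0,
\]
and Lemma~\ref{lem:minimal} gives a global solution.

Otherwise, choose $0\le f\in\ell_0(V)$ with $\cE_p(f)<\|f\|_p^p$, and let $u$ be
a nonzero global supersolution. Since
$\partial_tu(t,x)\ge-C(x)u(t,x)^\gamma$, a positive value stays positive. By
\eqref{eq:main}, a neighbor of such a vertex cannot vanish on an interval. So
$u>0$ on $\supp f$ for large $t$. The function
$(a,y)\mapsto|a|^py^{1-p}$ is convex and $1$-homogeneous, hence subadditive.
Applied on each edge, this gives
$-\sum f^pu^{-\gamma}\Delta_pu^m\,\nu\le\cE_p(f)$, where the sum is over
$\supp f$. Thus
\[
\frac{\mathrm d}{\mathrm dt}\sum f^pu^{1-\gamma}\nu
\le(\gamma-1)\bigl(\cE_p(f)-\|f\|_p^p\bigr)<0
\]
for all large $t$, which is impossible for a positive function.

Finally, $\cE_p(\phi_R)/\|\phi_R\|_p^p\le R^{-p}M_o(2R)/M_o(R)$. Under a
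polynomial volume bound, the right side has lower limit zero.
\end{proof}

\section{Converse and sharpness examples}

\subsection{Channels and reservoirs}

The next proposition completes the proof of Theorem~\ref{thm:sub}.

\begin{proposition}\label{prop:reservoir}
Let $p>1$, $1<q<\gamma$ and
$\limsup_{r\to\infty}W(r)r^{-pq/(\gamma-q)}=\infty$. There is a weighted
half-line with $\nu(x)=\sum_y\mu_{xy}$ such that $M_0(r)\le W(r)$ for large $r$
in the graph distance, and every finitely supported datum $u_0\ge0$ has a global
solution.
\end{proposition}

\begin{proof}
We choose integers $-1=r_0<r_1<r_2<\cdots$ inductively. On $V=\mathbb N_0$, give
the edge $\{n,n+1\}$ the conductance
\[
c_n:=\frac1{r_k}\quad\text{for }r_{k-1}<n<r_k,\qquad c_{r_k}:=\frac{W(r_k)}4 .
\]
The graph distance is adapted and proper. The number
$B_k:=1+\sum_{n\le r_{k-1}}c_n$ is known before $r_k$ is chosen, and
$M_0(n)\le2B_k$ for $n<r_k$. Define $\lambda_k$ by
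$\lambda_k^{\gamma-q}=2^pB_kr_k^p$. By the hypothesis on $W$, we can choose $r_k$
so large that $c_n\ge1/r_k$ for all $n<r_k$, and
\[
\lambda_k^m\ge2,\qquad W(r_k)\ge4(1+B_k),\qquad
\frac{8B_k\lambda_k^q}{W(r_k)}\le\frac1k .
\]
For $r_k\le r<r_{k+1}$ we then have
$M_0(r)\le2(1+B_k)+W(r_k)/2\le W(r)$.

Fix $k$, write $\lambda=\lambda_k$, and put
\[
P(n):=\sum_{n\le j<r_k}\Bigl(\frac{\lambda^qM_0(j)}{c_j}\Bigr)^{1/(p-1)}
\le r_k(2B_kr_k\lambda^q)^{1/(p-1)}=\frac{\lambda^m}2 .
\]
Then $\Delta_pP(n)=-\lambda^q$ for $n<r_k$, $\Delta_pP(n)=0$ for $n>r_k$, and
\[
\sigma:=\Delta_pP(r_k)=\frac{\lambda^qM_0(r_k-1)}{\nu(r_k)}\le\frac1k .
\]
Define
\[
U_k(t,n):=\bigl(P(n)+(2\sigma t)^m\bigr)^{1/m},\qquad
0\le t<T_k:=\tfrac12\sigma^{-1/q'}.
\]
On this interval $(2\sigma t)^q\le\sigma\le1$. For $n<r_k$ we have
$U_k\le\lambda$, so $\partial_tU_k\ge0\ge\Delta_pU_k^m+U_k^q$. For $n\ge r_k$ we
have $U_k=2\sigma t$, so $\partial_tU_k=2\sigma\ge\Delta_pU_k^m+U_k^q$. Hence
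$U_k$ is a supersolution on $[0,T_k)$.

For $n<r_k$ we have $U_k(0,n)\ge\lambda_k^{q/\gamma}$, because $M_0(n)\ge c_n$.
So $U_k(0)\ge u_0$ for large $k$. Since $T_k\to\infty$,
Lemmas~\ref{lem:comp} and~\ref{lem:minimal} give a global solution.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:manifold}]
We use a complete rotationally symmetric metric on $\mathbb R^n$. Away from the
origin, the area $\Sigma(r)$ of the sphere of radius $r$ may be any smooth
positive function. Put $M(r):=\int_0^r\Sigma$. Fix $\Sigma$ on $[0,1]$ and let
$r_0=0$. For $k\ge1$, take $\Sigma=W(r_k)/2$ on $[r_k,r_k+1]$. On the gap
$(r_{k-1}+1,r_k)$, interpolate smoothly so that $\Sigma\ge1/r_k$ and the integral
of $\Sigma$ is at most $2$.

Then $M(r_k)\le B_k:=M(r_{k-1}+1)+2$. Let $\lambda^{m-q}:=2B_kr_k^2$. As above,
$r_k$ can be chosen so large that $M/\Sigma\le B_kr_k$ on $(0,r_k]$ and
\[
\lambda^m\ge6,\qquad W(r_k)\ge2(B_k+2),\qquad
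\sigma:=\frac{\lambda^qM(r_k)}{\Sigma(r_k)}\le\frac1k .
\]
In particular $M(r)\le W(r)$ for $r\ge r_1$.

Let $F=\lambda^qM$ on $[0,r_k]$, let $F$ decrease linearly to zero on
$[r_k,r_k+1]$, and let $F=0$ afterwards. The radial function
$P(r):=\int_r^\infty F/\Sigma$ is $C^{1,1}$ and satisfies $\Delta P=-F'/\Sigma$.
So $\Delta P=-\lambda^q$ and $P\le\sigma+\lambda^m/2$ for $r<r_k$, while
$\Delta P\le\sigma$ and $P\le\sigma$ for $r>r_k$. Put
\[
U^m:=P+\sigma(1+t/T_k),\qquad 0\le t\le T_k:=c\,\sigma^{-(q-1)/m}.
\]
For $r<r_k$ we have $U\le\lambda$ and $\partial_tU\ge0$. For $r>r_k$ we have
$U^m\le3\sigma$, and therefore
\[
\partial_tU\ge\frac{\sigma^{1/m}}{3mT_k}\ge\sigma+(3\sigma)^{q/m}
\ge\Delta U^m+U^q
\]
if $c=c(m,q)$ is small. Thus $U$ is a supersolution. As $k\to\infty$, we have
$T_k\to\infty$, and $U(0,\cdot)\to\infty$ locally uniformly. By comparison,
every minimal solution is global.
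\end{proof}

\subsection{A Faber--Krahn mechanism for existence}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $A:=2\|u_0\|_1>0$ and $u:=u_D$. Let $t_*<T$ be a time in the interval of
existence with $\int_0^{t_*}\sum u^q\nu\dd t\le A/2$. Summing the equation gives
$\|u(t)\|_1\le A$ for $t\le t_*$. We shall show that in fact
$\int_0^{t_*}\sum u^q\nu\dd t\le A/4$. By continuity, the bound
$\|u(t)\|_1\le A$ then persists for $t<T$, and Lemma~\ref{lem:minimal} applies.

For $\lambda>0$ let $\ell:=(2^m-1)\lambda^m$ and
$f:=\min\{(u^m-\lambda^m)_+,\ell\}$. This is a nondecreasing $1$-Lipschitz
function of $u^m$, so
\[
\int_0^{t_*}\cE_p(f)\dd t\le-\int_0^{t_*}\sum f\,\Delta_pu^m\,\nu\dd t
=\int_0^{t_*}\sum f\,(u^q-\partial_tu)\nu\dd t\le\ell A .
\]
Moreover, $\nu(\supp f)\le A/\lambda$, and $f=\ell$ on $\{u\ge2\lambda\}$. Hence
\[
\int_0^{t_*}\nu\{u\ge2\lambda\}\dd t
\le CA\min\Bigl\{\frac{\lambda^{-\gamma}}{\Lambda(A/\lambda)},\frac T\lambda\Bigr\},
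\]
and the layer-cake formula gives
\begin{equation}\label{eq:layer}
\int_0^{t_*}\sum u^q\nu\dd t\le CA\int_0^\infty
\min\Bigl\{\frac{\lambda^\kappa}{\Lambda(A/\lambda)},T\lambda^{q-1}\Bigr\}
\frac{\dd\lambda}\lambda .
\end{equation}
If $T=\infty$, the last integral equals $A^\kappa\cI(T)$, and we are done.

If $T<\infty$, define $\lambda_*$ by $T\lambda_*^{q-1}=\sigma$, where
$\sigma>0$ is a small constant. The range $\lambda\le\lambda_*$ contributes at
most $\sigma/(q-1)$ to the integral. If
$\Lambda(A/\lambda_*)^{-1}>T^{\kappa/(q-1)}$, then monotonicity of $\Lambda$
would give $A^\kappa\cI(T)\ge\sigma^{\kappa/(q-1)}/\kappa$, which is false when
$c$ is small. So $\Lambda(A/\lambda)^{-1}\le T^{\kappa/(q-1)}$ for all
$\lambda\ge\lambda_*$, and this range contributes at most $A^\kappa\cI(T)$.
Choosing first $\sigma$ and then $c$, we make the right side of \eqref{eq:layer}
at most $A/4$.
\end{proof}

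\begin{proof}[Proof of necessity in Theorem~\ref{thm:super}]
Suppose that the integral in \eqref{eq:super} converges. Then $W$ is unbounded.
Let $R_k$ be the least positive integer with $W(R_k)\ge2^{k+2}$. On
$V=\mathbb N_0$ put $\nu(k):=2^k$, and give the edge $\{k,k+1\}$ the length $R_k$
and the conductance $2^{k-1}R_k^{-p}$. The path metric is adapted and proper. If
$B(0,r)=\{0,\dots,k+1\}$, then $r\ge R_k$, so $M_0(r)\le2^{k+2}\le W(r)$.

If $\nu(\supp f)<2^{n+1}$, then $f$ is supported in $\{0,\dots,n\}$, and
\[
2^{k/p}|f(k)|\le\sum_{j=k}^n2^{-(j-k)/p}\,2^{j/p}|f(j)-f(j+1)| .
\]
Young's convolution inequality gives $\|f\|_p^p\le CR_n^p\,\cE_p(f)$. Also
$\Lambda(\xi)=\infty$ for $\xi<1$. Since $W(r)<2^{n+2}$ for $1\le r\le R_n-1$,
\[
\cI(\infty)\le C\sum_{n\ge0}2^{-n\kappa}R_n^p
\le C+C\int_1^\infty\frac{r^{p-1}}{W(r)^\kappa}\dd r<\infty .
\]
Proposition~\ref{prop:exist} now gives nonzero global solutions.
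\end{proof}

\subsection{Groups and lifespans}\label{sec:groups}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Theorem~\ref{thm:mass}, Proposition~\ref{prop:exist} and translation
invariance, it suffices to show that
\[
        \Theta_{\{o\}}(2^p\xi)\ge2^{-p-1}\Lambda(\xi)^{-1}.
\]
We turn a test function into a pseudometric by comparing its translates, a
device familiar from the theory of equivariant embeddings \cite{Tes}. Let
$\|f\|_p=1$, let $\Omega:=\supp f$ have at most $\xi$ elements, and put
\[
\rho(x,y):=\Bigl(\sum_z|f(zx)-f(zy)|^p\Bigr)^{1/p},\qquad
\phi:=\bigl(1-2\rho(o,\cdot)\bigr)_+ .
\]
For every $x$ we have $\sum_y\mu_{xy}\rho(x,y)^p=2\cE_p(f)$. Hence
$\Gamma\phi\le2^{p+1}\cE_p(f)$, and clearly $\phi(o)=1$. If $\phi(x)>0$, the
triangle inequality in $\ell^p(\Omega)$ gives
$\sum_{z\in\Omega}|f(zx)|^p>2^{-p}$. Since
$\sum_x\sum_{z\in\Omega}|f(zx)|^p\le\xi$, the support of $\phi$ has at most
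$2^p\xi$ elements. Now take the infimum over $f$.
\end{proof}

We close with two examples in which $\Lambda(\xi)\asymp\xi^{-\alpha/d}$ for
$\xi\ge1$. The first is a Cayley graph of polynomial growth of degree $d$, with
$\alpha=p$; see \cite{CSC,SZ}. The second is $\mathbb Z^d$ with
$J(x)\asymp|x|^{-d-\alpha}$ and $0<\alpha<p$, which gives a fractional
$p$-Laplacian. Here the upper bound for $\Lambda$ comes from
$f=(1-|x|/R)_+$, and the lower bound comes from
\[
\cE_p(f)\ge\sum_x|f(x)|^p\sum_{y\notin\supp f}J(y-x)
\ge c\,\xi^{-\alpha/d}\|f\|_p^p .
\]
In both cases, for $q>\max\{1,\gamma\}$, nonzero global supersolutions exist if
and only if $q>\gamma+\alpha/d$. Evaluating $\cI(T)$ shows that, as
$a\downarrow0$, the lifespan $T_a$ of the datum $a\1_{\{o\}}$ satisfies
\[
T_a\asymp a^{-\frac{\alpha(q-1)}{\alpha-d(q-\gamma)}}
\quad\text{if }q<\gamma+\frac\alpha d,\qquad
\log T_a\asymp a^{-\alpha/d}\quad\text{if }q=\gamma+\frac\alpha d .
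\]

\end{document}
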